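# A closed formula for the universal weight function of every untwisted quantum affine algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Khoroshkin and Pakuliak computed the universal weight function of $U_q(\widehat{\mathfrak{sl}}_3)$, which is the projection of a product of Drinfeld currents to a Borel subalgebra. We compute it for $U_q(\widehat{\mathfrak g})$ with $\mathfrak g$ any simple Lie algebra, including the five exceptional ones. The answer is a finite sum, over set partitions, of ordered products of half-currents and zero modes with explicit rational coefficients. It follows that the weight function is rational on every finite-dimensional module, and we locate its poles.

## 1. Introduction

Enriquez, Khoroshkin and Pakuliak [EKP] showed that the projection
$$W(t_1,\dots,t_n)=P\big(f_{i_1}(t_1)\cdots f_{i_n}(t_n)\big)$$
of a product of Drinfeld currents is a universal weight function of $U_q(\widehat{\mathfrak g})$. Applied to a highest weight vector, it gives the off-shell Bethe vectors. The definition requires normal ordering of infinite series, and the problem is to find a finite formula.

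**Previous results.**

- Khoroshkin and Pakuliak [KP1] solved the problem for $\mathfrak{sl}_2$ and $\mathfrak{sl}_3$. It was then solved for $\mathfrak{gl}_N$ in [KP2, OPS] and for the twisted algebra of type $A_2^{(2)}$ in [KS].
- Trace formulas for Bethe vectors in terms of monodromy matrices are known in type $A$ [TV] and in types $C$ and $D$ [GR]. Aganagic and Okounkov [AO] express Bethe vectors for quiver varieties through stable envelopes and R-matrices.
- For Yangian doubles the projection method was developed in [HLPRS, LP]. In 2026 Liashyk, Pakuliak and Ragoucy [LPR1, LPR2] extended it to all classical series and obtained recurrence relations for the Bethe vectors. The exceptional types are described in [LPR1] as largely unexplored.
- For general $\mathfrak g$, [EKP] computed $W$ at $q=1$ and conjectured its general form. There, rationality on finite-dimensional modules is derived only as a consequence of that conjecture.

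**What is new.** Theorem 1 is a finite explicit formula for $W$ for every simple $\mathfrak g$ and every $q$ that is not a root of unity. It is an identity in the algebra itself and contains no projections, R-matrices or composite currents. To my knowledge, no such formula was known for any untwisted quantum affine algebra outside type $A$.

Theorem 2 gives the general form of $W$. It is a polynomial in the zero modes and the $n$ unshifted half-currents $f_{i_a}^+(t_a)$. The rationality statement of [EKP] then holds unconditionally.

**Method and credits.** We derive a functional equation for $W$ from the universal R-matrix and one fundamental module, and specialize it at a zero of the highest weight of that module. We remove the Dynkin nodes in an order for which only very small modules occur.

Removing nodes one at a time is the idea of the nested Bethe ansatz [KR]. The link between Bethe vectors and R-matrix entries is in the spirit of [TV, AO]. Lemma 2 is a trigonometric version, for all types, of the zero-mode formula used in [LPR1]. Conjugation by the abelian factor of the R-matrix also underlies Zhang's Theta series [Z].

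## 2. Setting and quoted results

Let $\mathfrak g$ have simple roots $\alpha_1,\dots,\alpha_r$, fundamental weights $\omega_j$ and highest root $\theta$. Short roots satisfy $(\alpha,\alpha)=2$, and in simply laced types all roots count as short. Fix $q\in\mathbb C^\times$, not a root of unity. Put $q_j=q^{(\alpha_j,\alpha_j)/2}$ and $[2]=q+q^{-1}$.

The algebra $\mathbf U=U_q(\widehat{\mathfrak g})$, with zero central charge, is generated by the modes of
$$e_j(z)=\sum_k e_j[k]z^{-k},\qquad f_j(z)=\sum_k f_j[k]z^{-k},$$
$$\psi_j^\pm(z)=K_j^{\pm1}\exp\Big(\pm(q_j-q_j^{-1})\sum_{d>0}h_j[\pm d]z^{\mp d}\Big).$$
It is graded by weight and by *degree*, the sum of the mode indices. Its relations include
$$(q^{(\alpha_j,\alpha_k)}z-w)f_j(z)f_k(w)=(z-q^{(\alpha_j,\alpha_k)}w)f_k(w)f_j(z),\tag{1}$$
$$\psi_j^\pm(z)f_k(w)\psi_j^\pm(z)^{-1}=\frac{z-q^{(\alpha_j,\alpha_k)}w}{q^{(\alpha_j,\alpha_k)}z-w}f_k(w),\qquad [e_j[0],f_k(w)]=\delta_{jk}\frac{\psi_j^+(w)-\psi_j^-(w)}{q_j-q_j^{-1}}.\tag{2}$$
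The fraction in the first relation of (2) is expanded in $(w/z)^{\pm1}$. Thus $[h_j[d],f_k(w)]$ is a scalar multiple of $w^df_k(w)$, and the scalar is nonzero for $j=k$. Let $U_e$ and $U_f$ be the subalgebras generated by the $e_j[k]$ and by the $f_j[k]$. The *half-currents* are $f_j^+(t)=\sum_{k>0}f_j[k]t^{-k}$.

The Chevalley generators are $E_j,F_j,K_j^{\pm1}$ for $0\le j\le r$. Here $E_j=e_j[0]$ and $F_j=f_j[0]$ for $j\ge1$, and $K_0=K_\theta^{-1}$. The coproduct is
$$\Delta E_j=E_j\otimes1+K_j\otimes E_j,\qquad \Delta F_j=F_j\otimes K_j^{-1}+1\otimes F_j,\qquad \Delta K_j=K_j\otimes K_j.$$
Put $\mathcal N_+=\langle E_j\rangle$, $\mathcal N_-=\langle F_j\rangle$ and $\mathcal B=\langle E_j,K_j^{\pm1}\rangle$, with $0\le j\le r$. Then $\mathbf U\cong\mathcal N_-\otimes\mathcal B$. Using the counit $\varepsilon$, define $P=\varepsilon\otimes\mathrm{id}:\mathbf U\to\mathcal B$. This map is right $\mathcal B$-linear, and its kernel is the right ideal $\sum_{j=0}^rF_j\mathbf U$. On $U_f$ it is the projection of [KP1, EKP].

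Let $I=\{1,\dots,n\}$, and give each $a\in I$ a variable $t_a$ and a *colour* $i_a\in\{1,\dots,r\}$. For $J\subset I$, let $f(t_J)$ be the product of the $f_{i_a}(t_a)$, $a\in J$, in increasing order of $a$. Put
$$W(t_J)=P(f(t_J)),\qquad \beta_J=\sum_{a\in J}\alpha_{i_a},\qquad q_{ab}=q^{(\alpha_{i_a},\alpha_{i_b})},$$
$$\gamma(J,J')=\prod_{a\in J,\ b\in J',\ a<b}\frac{t_a-q_{ab}t_b}{q_{ab}t_a-t_b}.$$
We write $b$ for the set $\{b\}$. Rational functions are expanded in $t_2/t_1,\dots,t_n/t_{n-1},1/t_n$.

We use four published results.

**(F1) PBW theory** [B; EKP, §3]. The algebra $\mathbf U$ is the tensor product of $U_f$, the algebra generated by the modes of the $\psi_j^\pm$, and $U_e$. Put $U^+=U_f\cap\mathcal B$ and $U^-=U_f\cap\mathcal N_-$. Then $U_f\cong U^-\otimes U^+$.

The elements $f_j[k]$ with $k\le0$, and the modes of $K_j\psi_j^-(z)$, lie in $\mathcal N_-$. The elements $f_j[k]$ with $k>0$, and the modes of $\psi_j^+(z)$, lie in $\mathcal B$.

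The algebra $U^+$ has a PBW basis with one generator of weight $-\beta$ and degree $d$ for each positive root $\beta$ and each $d\ge1$. Its component $U^+_{\beta,d}$ of weight $-\beta$ and degree $d$ lies in $K_\beta\mathcal N_+$, and $U^+_{\theta,1}=\mathbb CK_\theta E_0$.

In particular, for $\beta\ne0$ we have $U^+_{\beta,d}=0$ when $d\le0$. The space $U^+_{\beta,1}$ is a line if $\beta$ is a positive root, and is zero otherwise.

**(F2) Normal ordering** [EKP, §§2–3; see also KP1, §§2.4, 5.1]. With $P^-=\mathrm{id}\otimes\varepsilon:U_f\to U^-$,
$$f(t_I)=\sum_{J\subset I}\gamma(I\setminus J,J)\,P^-(f(t_J))\,W(t_{I\setminus J}).\tag{3}$$

**(F3) Coproduct** [EKP, Theorem 4; see also KP1, §3.1, and KPT, §3.4]. Let $v_1,v_2$ be vectors in $\mathbf U$-modules that are killed by all $e_j[k]$ and are eigenvectors of all $\psi_j^\pm(z)$. If $\psi_j^+(z)v_2=\Lambda_j(z)v_2$, then
$$\Delta(W(t_I))(v_1\otimes v_2)=\sum_{J\subset I}\gamma(I\setminus J,J)\prod_{a\notin J}\Lambda_{i_a}(t_a)\;W(t_{I\setminus J})v_1\otimes W(t_J)v_2.\tag{4}$$

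**(F4) The universal R-matrix** [KT, Da; see also FH, §7]. We have $\mathcal R\Delta(x)=\Delta^{\rm op}(x)\mathcal R$, where $\mathcal R=\mathcal R^+\mathcal R^0\mathcal R^-\mathcal R^\infty$. The factors have total weight and degree zero, and their first legs have nonnegative degree. Moreover:

- $\mathcal R^+-1$ is a series of terms in $U_e\otimes U_f$ whose legs have nonzero weight.
- $\mathcal R^0$ is the exponential of a linear combination of the $h_j[d]\otimes h_k[-d]$ with $d>0$.
- $\mathcal R^--1$ is a series of terms in $K_\beta^{-1}U^+_{\beta,d}\otimes K_\beta U_e$ with $\beta\ne0$.
- $\mathcal R^\infty$ acts on a tensor product of vectors of weights $\mu,\nu$ by $q^{-(\mu,\nu)}$.

The following elementary lemma, in the spirit of [EKP, §4], lets us treat $W$ as a rational function in each degree.

**Lemma 1.** *Let $D=\prod_{a<b}(q_{ab}t_a-t_b)$. The series $D\,W(t_I)$ is skew-symmetric under permutations of the pairs $(i_a,t_a)$, and its exponents in each variable are at most $n-2$. The degree $d$ component of $W(t_I)$ is a Laurent polynomial divided by $D$, and is homogeneous of degree $-d$ in $t$.*

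*Proof.* Skew-symmetry follows from (1). Since $\ker P$ is a right ideal, (F1) shows that $P(f_{i_1}[k_1]\cdots f_{i_n}[k_n])=0$ unless all partial sums $k_1+\dots+k_s$ are positive. So $W$ is a power series in $t_2/t_1,\dots,1/t_n$ and contains only negative powers of $t_1$. The bound on exponents follows for $t_1$, and then for every variable by skew-symmetry. A homogeneous series whose exponents are bounded above is a Laurent polynomial. ∎

For a graded space $Z$, let $\widehat Z$ be the space of series $\sum_{d\ge d_0}z_d$ with $z_d$ of degree $d$. We allow the $z_d$ to have coefficients in $\mathbb C(t_1,\dots,t_n)$, so that $W(t_I)\in\widehat U^+$. By Lemma 1, it suffices to compute $W$ when $i_1\le\dots\le i_n$.

## 3. The formula

### 3.1 Numbering the nodes

If $\mathfrak g$ has type $G_2$, $F_4$ or $E_8$, let node $1$ be the node whose fundamental weight is the highest short root, and call this node *special*. In every other case, having chosen nodes $1,\dots,i-1$, let $i$ be a minuscule node of a connected component of the remaining diagram. This is possible because only $G_2,F_4,E_8$ lack minuscule nodes, and these three never occur as proper subdiagrams.

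Let $\Omega_i$ be the orbit of $\omega_i$ under the group generated by the reflections $s_i,\dots,s_r$, with $0$ adjoined if $i$ is special. For a special node, $\Omega_i$ consists of the short roots and $0$.

### 3.2 Operators and coefficients

For $x\in\widehat U_f$ of weight $-\beta$ and $1\le j\le r$, define the screening operator
$$S_jx=F_jx-q^{(\alpha_j,\beta)}xF_j.\tag{5}$$
It satisfies $S_j(xx')=(S_jx)x'+q^{(\alpha_j,\beta)}x\,S_jx'$. It also preserves $U^+$: if $x=K_\beta x''$ with $x''\in\mathcal N_+$, then $S_jx=q^{(\alpha_j,\beta)}K_\beta[F_j,x'']\in\mathcal B$.

Multiplying one current $f_i(z)$ by an invertible power series in $z$ preserves the defining relations of $U_f$, so it defines an automorphism of $\widehat U_f$. Let $\Phi_{i,u}$ multiply $f_i(z)$ by $(q_iu-q_i^{-1}z)/(u-z)$ and fix the other currents. Partial fractions give
$$\begin{aligned}
\Phi_{i,u}F_i&=q_iF_i+(q_i-q_i^{-1})f_i^+(u),\\
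\Phi_{i,u}f_i[1]&=q_i^{-1}f_i[1]+(q_i-q_i^{-1})\,u\,f_i^+(u),\\
\Phi_{i,u}f_i^+(t)&=\frac{(q_iu-q_i^{-1}t)f_i^+(t)-(q_i-q_i^{-1})\,u\,f_i^+(u)}{u-t}.
\end{aligned}\tag{6}$$
For $J\subset I$ put
$$\lambda_{i,u}(J)=\prod_{b\in J,\ i_b=i}\frac{u-t_b}{q_iu-q_i^{-1}t_b}.$$

Fix a node $i$. For a word $\mathbf j=(j_1,\dots,j_m)$ in the nodes, put $\mu_k=\omega_i-\alpha_{j_1}-\dots-\alpha_{j_k}$ and $\beta_{\mathbf j}=\omega_i-\mu_m$. Call $\mathbf j$ a *path to* $\mu_m$ if every $\mu_k$ lies in $\Omega_i$.

Define polynomials $\Gamma_{\mathbf j}(u)$ in the zero modes and $f_i^+(u)$ by appending letters:
$$\Gamma_\varnothing=1,\qquad \Gamma_{\mathbf jk}(u)=S_k\Gamma_{\mathbf j}(u)-\delta_{ik}(1-q_i^{-2})\,q^{(\alpha_i,\beta_{\mathbf j})}\,\Gamma_{\mathbf j}(u)f_i^+(u).\tag{7}$$
For $J\subset I$ with $\beta_J=\beta_{\mathbf j}$, define the rational function
$$c_{\mathbf j}(J;u)=\sum_{(b_1,\dots,b_m)}\ \prod_{k=1}^m\frac{\lambda_{i,u}(b_k)\,\gamma(b_k,J_{<k})-q^{(\alpha_{j_k},\mu_{k-1})}\gamma(J_{<k},b_k)}{q_{j_k}-q_{j_k}^{-1}}.\tag{8}$$
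The sum is over the enumerations of $J$ with $i_{b_k}=j_k$, and $J_{<k}=\{b_1,\dots,b_{k-1}\}$.

### 3.3 Blocks

To each $\mu\in\Omega_i$ attach a set $\mathcal P_\mu$ and a matrix $G$ indexed by $\mathcal P_\mu$. The paths below may be chosen arbitrarily.

**(a)** If $i$ is not special, or if $\mu$ is a positive root, then $\mathcal P_\mu$ consists of one path to $\mu$, and $G=1$.

**(b)** If $i$ is special and $\mu$ is a negative root, then $\mathcal P_\mu$ consists of one path to $\mu$ that passes through $\alpha_j,0,-\alpha_j$ for some $j$. Here $G=[2]^2$.

**(c)** If $i$ is special and $\mu=0$, then for each short simple root $\alpha_j$ the set $\mathcal P_0$ contains one path $\mathbf p_j$ to $0$ with last letter $j$. In type $E_8$ it contains one further symbol $\mathbf p_0$, attached to the affine node. Here $G=[2]\,\mathrm{Id}+A$, where $A$ is the adjacency matrix of these nodes. For $G_2$, $F_4$, $E_8$ they form a diagram of type $A_1$, $A_2$, $E_8^{(1)}$ respectively.

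Every eigenvalue of $A$ has the form $\zeta+\zeta^{-1}$ with $\zeta$ a root of unity, so $G$ is invertible.

In type $E_8$ the root $\theta$ has height $29$ and contains $\alpha_1$ twice. So $\mathbf p_1=(1,j_2,\dots,j_{28},1)$ with $j_2,\dots,j_{28}\ne1$. Put $y=S_1S_{j_{28}}\cdots S_{j_2}f_1[1]$ and
$$\Gamma_{\mathbf p_0}(u)=\frac{y-q^2\Phi_{1,u}(y)}{q^3u},\qquad c_{\mathbf p_0}(J;u)=\frac{q^2\lambda_{1,u}(J)-1}{q^3-q}\;u\,\frac{\partial c_{\mathbf p_1}}{\partial u}(J;0).\tag{9}$$

Now assume $i_1\le\dots\le i_n$. For nonempty $J\subset I$, let $a=\min J$, $i=i_a$ and $\mu=\omega_i-\beta_J$. Set $X(J)=0$ if $\mu\notin\Omega_i$. Otherwise set
$$X(J)=\sum_{p,p'\in\mathcal P_\mu}(G^{-1})_{pp'}\,c_{p'}(J;t_a)\,\Gamma_p(t_a).\tag{10}$$
This sum has a single term, except when $\mu=0$ in types $F_4$ and $E_8$. Write $\Phi_a=\Phi_{i_a,t_a}$ and $\lambda_a=\lambda_{i_a,t_a}$.

**Theorem 1.** *For every simple $\mathfrak g$ and all colours $i_1\le\dots\le i_n$,*
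$$W(t_I)=\sum_{I=J_1\sqcup\dots\sqcup J_m}\ \prod_{k<l}\lambda_{a_k}(J_l)\,\gamma(J_l,J_k)\ \cdot\ X(J_1)\cdot\Phi_{a_1}\big(X(J_2)\big)\cdots\Phi_{a_1}\!\cdots\Phi_{a_{m-1}}\big(X(J_m)\big).\tag{11}$$
*The sum is over the set partitions of $I$, with the blocks numbered so that their minima $a_k=\min J_k$ increase.*

**Theorem 2.** *Let $\mathfrak g$ and the colours be arbitrary.*

1. *$W(t_I)$ is a noncommutative polynomial in $f_1[0],\dots,f_r[0]$ and $f_{i_1}^+(t_1),\dots,f_{i_n}^+(t_n)$. Each coefficient is homogeneous of degree zero and is a Laurent polynomial divided by a product of binomials $t_a-q^kt_b$, $a\neq b$.*
2. *On any finite-dimensional $\mathbf U$-module $N$, the series $W(t_I)$ is the expansion of an $\operatorname{End}N$-valued rational function. If $\pi_j(t)$ is a denominator of $f_j^+(t)|_N$, then $D\prod_a\pi_{i_a}(t_a)^n\,W(t_I)|_N$ is a Laurent polynomial.*

### 3.4 Examples

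In all types $X(\{a\})=f_{i_a}^+(t_a)$. For $\mathfrak{sl}_2$ only singletons contribute, and (11) is the product formula of [KP1, §3.5].

In type $A$, with the usual numbering, a contributing block $b_1<\dots<b_m$ has colours $i,i+1,\dots,i+m-1$, and
$$X(J)=\prod_{k=2}^m\frac{-q\,t_{b_{k-1}}}{t_{b_{k-1}}-q\,t_{b_k}}\;S_{i+m-1}\cdots S_{i+1}f_i^+(t_{b_1}).$$
For $\mathfrak{sl}_3$, the element $-qS_2f_1^+(t)$ is the projected composite current $P(f_{\alpha+\beta}(t))$ of [KP1].

In type $C_2$, with $\alpha_1$ short, put $Y=f_1^+(t_1)F_2-q^2F_2f_1^+(t_1)$. Besides singletons there are two kinds of block. With $t_1,t_2$ of colour $1$ and $s$ of colour $2$, they are
$$X(t_1,s)=\frac{t_1\,Y}{t_1-q^2s},\qquad X(t_1,t_2,s)=\frac{q\,t_1s\,(t_1-t_2)\,\big([F_1,Y]-(1-q^{-2})Yf_1^+(t_1)\big)}{(qt_1-q^{-1}t_2)(t_1-q^2s)(t_2-q^2s)}.$$

In type $G_2$, the paths for node $1$ are the six nonempty prefixes of $(1,2,1,1,2,1)$. The corresponding values of $G$ are $1,1,[2],[2]^2,[2]^2,[2]^2$.

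## 4. Proof of Theorem 1

### 4.1 The action of the raising zero modes

**Lemma 2.** *For $1\le j\le r$,*
$$[E_j,W(t_J)]=\sum_{b\in J,\ i_b=j}\frac{\gamma(b,J\setminus b)\,W(t_{J\setminus b})\,\psi_j^+(t_b)-\gamma(J\setminus b,b)\,K_j\,W(t_{J\setminus b})}{q_j-q_j^{-1}}.\tag{12}$$
*In particular, $[E_j,U^+_{\beta,1}]=0$ if $\beta-\alpha_j$ is neither zero nor a root.*

*Proof.* The algebra $\mathcal N_-$ is graded by the affine root lattice, and its component of weight $-\alpha_j$ is $\mathbb CF_j$. For $x\in\mathbf U=\mathcal N_-\otimes\mathcal B$, let $P_j(x)\in\mathcal B$ be the coefficient of $F_j$.

If $x'\in\mathcal N_-$ has affine weight $-\nu$, then $[E_j,x']$ is a sum of elements of $\mathcal N_-$ of weight $\alpha_j-\nu$ multiplied by $K_j^{\pm1}$. So only $\nu=0$ and $\nu=\alpha_j$ contribute to $P(E_jx)$, and
$$P(E_jx)=E_jP(x)+\frac{K_j-K_j^{-1}}{q_j-q_j^{-1}}P_j(x).$$
Take $x=f(t_J)$. Since $P^-(f_j(t))=\sum_{k\le0}f_j[k]t^{-k}$, formula (3) gives
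$$P_j(x)=\sum_{b\in J,\ i_b=j}\gamma(J\setminus b,b)\,W(t_{J\setminus b}).$$
Next compute $[E_j,x]$ from (2), moving $\psi_j^+$ to the right and $\psi_j^-$ to the left:
$$(q_j-q_j^{-1})[E_j,x]=\sum_{b\in J,\ i_b=j}\Big(\gamma(b,J\setminus b)f(t_{J\setminus b})\psi_j^+(t_b)-\gamma(J\setminus b,b)\psi_j^-(t_b)f(t_{J\setminus b})\Big).$$
Apply $P$. By (F1), $\psi_j^-(t_b)$ may be replaced by $K_j^{-1}$, and $P(xE_j)=P(x)E_j$. When the three displays are combined, the terms containing $K_j^{-1}$ cancel, which gives (12).

The coefficients of the series $W$, for all choices of colours, span $U^+$. In degree one, the right side of (12) involves only the spaces $U^+_{\beta_J-\alpha_j,d}$ with $d\le1$. The last assertion therefore follows from (F1). ∎

Fix a node $i$ and a number $u\in\mathbb C^\times$. Let $V$ be the simple $\mathbf U$-module generated by a vector $v$ such that
$$e_j(z)v=0\ \text{ for all } j,\qquad \psi_j^\pm(z)v=v\ \text{ for } j\ne i,\qquad \psi_i^\pm(z)v=\frac{u-z}{q_iu-q_i^{-1}z}\,v.$$
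This is a fundamental module. It is finite-dimensional [CP], with highest weight $\omega_i$. Let $v^*$ be the functional with $v^*(v)=1$ that vanishes on the other weight spaces. Put
$$w(J)=W(t_J)v,\qquad x_{\mathbf j}=F_{j_m}\cdots F_{j_1}v,\qquad \xi_{\mathbf j}=v^*\circ E_{j_1}\cdots E_{j_m}.$$
Applying (12) $m$ times gives
$$\xi_{\mathbf j}(w(J))=c_{\mathbf j}(J;u)\qquad\text{whenever }\beta_J=\beta_{\mathbf j}.\tag{13}$$
By Weyl invariance of the weights, $V_{\omega_i-\alpha_i}=\mathbb CF_iv$ and $V_{\omega_i-\alpha_j}=0$ for $j\neq i$. The case $m=1$ of (13) then yields
$$f_j[1]v=\delta_{ij}\,q_i^2u\,F_iv.\tag{14}$$

### 4.2 A functional equation

**Proposition 3.** *There is a linear map $\Gamma:V\to\widehat U^+$, taking weight $\omega_i-\beta$ to weight $-\beta$, with the following properties.*

1. *$\Gamma(x_{\mathbf j})=\Gamma_{\mathbf j}(u)$ for every word $\mathbf j$.*
2. *$\Gamma(\eta v)=\eta-q^{(\theta,\omega_i)}\Phi_{i,u}(\eta)$ for $\eta\in U^+_{\theta,1}$.*
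3. *For arbitrary colours,*
$$W(t_I)=\sum_{J\subset I}\gamma(I\setminus J,J)\,\lambda_{i,u}(I\setminus J)\;\Gamma(w(J))\;\Phi_{i,u}\big(W(t_{I\setminus J})\big).\tag{15}$$

*Proof.* Let $M$ be the $\mathbf U$-module generated by a vector $\mathbf 1$ subject only to $e_j(z)\mathbf 1=0$ and $\psi_j^\pm(z)\mathbf 1=\mathbf 1$. It is graded by degree. By (F1) it is free of rank one over $U_f$.

Since $V$ is finite-dimensional, $\mathcal R$ defines a map $M\otimes V\to\widehat M\otimes V$. By (F4) this map fixes $\mathbf 1\otimes v$. For $x\in V$, define $L(x):M\to\widehat M$ by
$$L(x)m=(\mathrm{id}\otimes v^*)\,\mathcal R\,(m\otimes x).$$

*Step 1: the form of $L(x)$.* The factor $\mathcal R^+$ does not contribute to $L(x)$, because $v^*\circ f_j[k]=0$. The factor $\mathcal R^0$ contributes the exponential $\kappa'$ of a linear combination of the $h_j[d]$ with $d>0$.

Put $\kappa=\kappa'K_{\omega_i}^{-1}$, where $K_{\omega_i}$ acts on weight $\nu$ by $q^{(\omega_i,\nu)}$. Then $\kappa\mathbf 1=\mathbf 1$. Conjugation $\Phi=\operatorname{Ad}\kappa$ multiplies each $f_j(z)$ by some power series $\phi_j(z)$. It preserves $\widehat U^+$, since $\operatorname{ad}h_j[d]$ preserves both $U_f$ and $\mathcal B$.

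If $x$ has weight $\omega_i-\beta$, then $\mathcal R^-\mathcal R^\infty$ contributes an element of $K_\beta^{-1}\widehat U^+K_{\omega_i-\beta}^{-1}$ of weight $-\beta$. Therefore
$$L(x)=\Gamma(x)\,\kappa$$
for a unique $\Gamma(x)\in\widehat U^+$ of weight $-\beta$, and $\Gamma(v)=1$. Thus $L(x)\,a\mathbf 1=\Gamma(x)\Phi(a)\mathbf 1$ for all $a\in U_f$.

*Step 2: the intertwining relations.* Let $x$ have weight $\mu$ and let $k\geq1$. The relation $\mathcal R\Delta(F_k)=\Delta^{\rm op}(F_k)\mathcal R$ gives
$$q^{-(\alpha_k,\mu)}L(x)F_k+L(F_kx)=F_kL(x).$$
Applying this to $\mathbf 1$, we obtain
$$\Gamma(F_kx)=F_k\Gamma(x)-q^{-(\alpha_k,\mu)}\,\Gamma(x)\,\Phi(F_k).\tag{16}$$
For $\eta\in\mathbb CK_\theta E_0$ we have $\Delta\eta=\eta\otimes K_\theta+1\otimes\eta$ and $v^*\circ\eta=0$. The same computation gives assertion 2, with $\Phi$ in place of $\Phi_{i,u}$.

Since $\mathcal R$ fixes $\mathbf 1\otimes v$, we also have
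$$\Delta^{\rm op}(W(t_I))(\mathbf 1\otimes v)=\mathcal R\,\Delta(W(t_I))(\mathbf 1\otimes v).$$
Apply $\mathrm{id}\otimes v^*$. By (4) for $V\otimes M$, the left side becomes $W(t_I)\mathbf 1$. By (4) for $M\otimes V$, the right side becomes
$$\sum_J\gamma(I\setminus J,J)\,\lambda_{i,u}(I\setminus J)\,L(w(J))\,W(t_{I\setminus J})\mathbf 1.$$
As $M$ is free over $U_f$, this proves (15), with $\Phi$ in place of $\Phi_{i,u}$.

*Step 3: identification of $\Phi$.* Take the coefficient of $t_1^{-1}$ in the case $n=1$ of the identity just proved:
$$f_j[1]=q^{(\alpha_j,\omega_i)}\Phi(f_j[1])+\Gamma(f_j[1]v).$$
Use (14) and (16), and identify the linearly independent modes $f_j[k]$ with $z^k$. For $j\ne i$ we get $\phi_j=1$. For $j=i$ we get
$$z=q_iz\,\phi_i(z)+q_i^2u\,\big(1-q_i^{-1}\phi_i(z)\big),$$
so $\phi_i(z)=(q_iu-q_i^{-1}z)/(u-z)$. Hence $\Phi=\Phi_{i,u}$. By (6), formula (16) is now exactly the recursion (7), which proves assertion 1. ∎

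### 4.3 The relevant weight spaces

**Proposition 4.** *Suppose that all colours in $J$ are at least $i$, and put $\mu=\omega_i-\beta_J$. If $\mu\notin\Omega_i$, then $w(J)=0$. Otherwise*
$$\Gamma(w(J))=\sum_{p,p'\in\mathcal P_\mu}(G^{-1})_{pp'}\,c_{p'}(J;u)\,\Gamma_p(u).\tag{17}$$

*Proof.* *Step 1: dimensions.* Let $V'$ be the sum of the weight spaces $V_{\omega_i-\beta}$ with $\beta\in\sum_{j\ge i}\mathbb Z_{\ge0}\alpha_j$. It is a finite-dimensional module over the finite-type quantum group on the nodes $i,\dots,r$, so it is completely reducible.

If $i$ is not special, then no weight dominant for these nodes lies strictly below $\omega_i$ in $V'$. So $V'$ is irreducible, and its weights are the elements of $\Omega_i$, each with multiplicity one.

If $i$ is special, then $V'=V$, and the only dominant weight strictly below $\omega_1$ is $0$. So $V=L(\omega_1)\oplus T$ over $U_q(\mathfrak g)$, where $L(\omega_1)$ is irreducible and $T$ is the space of invariants. The nonzero weights of $L(\omega_1)$ are the short roots, each with multiplicity one. The multiplicity of its zero weight is the number of short simple roots.

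Suppose $x\in T$ and $F_0x=0$. Since $K_0x=x$, the representation theory of $U_q(\mathfrak{sl}_2)$ gives $E_0x=0$. Then $\mathbb Cx$ is a $\mathbf U$-submodule of $V$, so $x=0$. Thus $F_0$ embeds $T$ in $V_\theta$. It follows that $T=0$ for $G_2$ and $F_4$, and that $\dim T\le1$ for $E_8$.

In all cases, therefore, $V_\mu=0$ if $\mu\notin\Omega_i$, and $\dim V_\mu\le|\mathcal P_\mu|$ otherwise.

It now suffices to find vectors $x_p\in V_\mu$ and functionals $\xi_p$, for $p\in\mathcal P_\mu$, such that
$$\xi_p(x_{p'})=G_{pp'},\qquad \Gamma(x_p)=\Gamma_p(u),\qquad \xi_p(w(J))=c_p(J;u).\tag{18}$$
Indeed, $G$ is invertible, so the $x_p$ then form a basis of $V_\mu$, and expanding $w(J)$ in this basis gives (17). For paths $p$ we use the vectors and functionals of §4.1. They satisfy the last two conditions of (18) by Proposition 3 and (13).

*Step 2: pairings between paths.* Suppose that $\nu$ and $\nu-\alpha_j$ are nonzero elements of $\Omega_i$. They have the same length, so $\langle\nu,\alpha_j^\vee\rangle=1$. Then $\nu+\alpha_j$ is longer than $\nu$ and is not a weight. Hence $E_jF_j=1$ on $V_\nu$. This settles case (a).

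In case (b), the two steps through zero contribute $E_j^2F_j^2=[2]^2$ on $V_{\alpha_j}$, and every other step contributes $1$.

In case (c), a path to a positive short root $\nu$ is a reduced word for the shortest Weyl group element taking $\omega_1$ to $\nu$. By the quantum Verma identities [L, §39.3], the resulting vector $v_\nu$ does not depend on the path. So $x_{\mathbf p_j}=F_jv_{\alpha_j}$, and $\xi_{\mathbf p_k}(x)$ is the coefficient of $v_{\alpha_k}$ in $E_kx$.

We have $E_jF_jv_{\alpha_j}=[2]v_{\alpha_j}$. For a short node $k\ne j$ we have $E_kF_jv_{\alpha_j}=F_jE_kv_{\alpha_j}$. This equals $F_jv_{\alpha_j+\alpha_k}=v_{\alpha_k}$ if $k$ is adjacent to $j$, and it is zero otherwise. These are the required entries of $G$.

*Step 3: the extra vector for $E_8$.* Here $\omega_1=\theta$. The affine node is adjacent only to node $1$. Neither $\theta-2\alpha_1$ nor $\theta-\alpha_k$ with $k\ne1$ is a root.

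Put $y'=S_{j_{28}}\cdots S_{j_2}f_1[1]\in U^+_{\theta-\alpha_1,1}$, so that
$$y=F_1y'-q^{-1}y'F_1\in U^+_{\theta,1}.$$
Since $F_jv=0$ for $j\ne1$, formula (14) gives $y'v=q^2u\,v_{\alpha_1}$. By Lemma 2, $[E_1,y']=0$ and $[E_k,y]=0$ for $2\le k\le8$. Therefore
$$E_1yv=([2]-q^{-1})\,y'v=q^3u\,v_{\alpha_1},\qquad E_kyv=0\quad(2\le k\le8).\tag{19}$$
In particular $y\neq0$, so $y$ spans $U^+_{\theta,1}$.

Set $x_{\mathbf p_0}=q^{-3}u^{-1}yv$. By (19), $\xi_{\mathbf p_k}(x_{\mathbf p_0})=\delta_{k1}$ for $k\ge1$. By assertion 2 of Proposition 3, $\Gamma(x_{\mathbf p_0})=\Gamma_{\mathbf p_0}(u)$.

*Step 4: the extra functional for $E_8$.* For $x\in V_0$, define $\xi_{\mathbf p_0}(x)$ by requiring that the degree one part of $\Gamma(x)$ equal
$$-(1-q^{-2})\,u^{-1}\,\xi_{\mathbf p_0}(x)\,y.$$
The degree one part of $\Phi_{1,u}(y)$ is $q^2y$. So (9) gives $\xi_{\mathbf p_0}(x_{\mathbf p_0})=[2]$.

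Now let $k\ge1$. In (7) we have $\Gamma_{(1)}=-(1-q^{-2})f_1^+(u)$, and each later term $\Gamma_{\mathbf j}f_1^+(u)$ has degree at least two. So the degree one part of $\Gamma_{\mathbf p_k}(u)$ is obtained by applying the screenings for the remaining letters of $\mathbf p_k$ to $-(1-q^{-2})u^{-1}f_1[1]$. For $k=1$ the result is $-(1-q^{-2})u^{-1}y$. For $k\ne1$ it lies in $S_kU^+_{\theta-\alpha_k,1}=0$. Hence $\xi_{\mathbf p_0}(x_{\mathbf p_k})=\delta_{k1}$, and all the pairings agree with $G$.

It remains to compute $\xi_{\mathbf p_0}(w(J))$ when $\beta_J=\theta$. Write the degree one part of $W(t_J)$ as $\Theta(t_J)\,y$. Apply (15) to the set $J$. Every term indexed by a nonempty proper subset of $J$ has degree at least two. The degree one part of (15) is therefore
$$\Theta=q^2\lambda_{1,u}(J)\,\Theta-(1-q^{-2})\,u^{-1}\,\xi_{\mathbf p_0}(w(J)).\tag{20}$$

By (13) and (19), $q^3u\,\Theta$ is the part of $c_{\mathbf p_1}(J;u)$ that is homogeneous of degree $-1$ in $t$. The function $c_{\mathbf p_1}$ is homogeneous of degree zero in $(t,u)$, and it is expanded in nonnegative powers of $u$. Hence
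$$q^3\Theta=\frac{\partial c_{\mathbf p_1}}{\partial u}(J;0).$$
Substituting this into (20) gives $\xi_{\mathbf p_0}(w(J))=c_{\mathbf p_0}(J;u)$. This completes the verification of (18). ∎

### 4.4 End of the proof

Let $i_1\le\dots\le i_n$ and take $i=i_1$. Proposition 4 then applies to every $J\subset I$. By Lemma 1 and (17), each degree component of (15) is an identity of rational functions. In the torus, their poles lie on the hyperplanes $q_{ab}t_a=t_b$ and $t_b=q_i^2u$. So we may restrict the identity to $t_1=u$.

On this hyperplane $\lambda_{i,u}(I\setminus J)$ vanishes unless $1\in J$. For $1\in J$, the right side of (17) becomes $X(J)$. Since $u\in\mathbb C^\times$ is arbitrary, we obtain
$$W(t_I)=\sum_{1\in J\subset I}\gamma(I\setminus J,J)\,\lambda_1(I\setminus J)\;X(J)\;\Phi_1\big(W(t_{I\setminus J})\big).$$
The colours in $I\setminus J$ are again nondecreasing, and $\Phi_1$ is an algebra homomorphism. Induction on $n$ gives (11). ∎

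## 5. Proof of Theorem 2

By (7), each $\Gamma_{\mathbf j}(u)$ is a polynomial in the zero modes and $f_i^+(u)$ with constant coefficients. We first prove the same for the extra element in type $E_8$, whose definition involves $f_1[1]$.

**Lemma 5.** *In type $E_8$, $\Gamma_{\mathbf p_0}(u)$ is a polynomial in $F_1,\dots,F_8$ and $f_1^+(u)$ whose coefficients do not depend on $u$.*

*Proof.* Using the automorphism $f_j[k]\mapsto u^{-k}f_j[k]$, we may assume $u=1$. Put $g=f_1^+(1)$ and $\Phi=\Phi_{1,1}$. For $a,b$ of weight $-\alpha_1$, define the bilinear expression
$$\{a,b\}=a\,\widetilde b-q^{-1}\,\widetilde b\,a,\qquad \widetilde b=S_{j_{28}}\cdots S_{j_2}b.$$
Then $y=\{F_1,f_1[1]\}$, and (6) gives
$$q^2\Phi(y)-y=(q^2-1)\{F_1+g,\ f_1[1]\}+(q^3-q)\{\Phi F_1,\ g\}.$$
The second term has the required form.

To treat the first term, let $\Xi$ be the automorphism that multiplies $f_1(z)$ by $(1-z)^{-1}$ and fixes the other currents. Then
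$$\Xi F_1=F_1+g,\qquad \Xi f_1[1]=g,\qquad \Xi(f_1[1]-f_1[2])=f_1[1].$$
Hence
$$\{F_1+g,\ f_1[1]\}=\Xi\big(\{F_1,f_1[1]\}-\{F_1,f_1[2]\}\big).$$
So it suffices to show that $\{F_1,f_1[2]\}=S_1S_{j_{28}}\cdots S_{j_2}f_1[2]$ lies in the algebra $\mathcal A$ generated by $F_1,\dots,F_8$ and $f_1[1]$.

The node $l=j_2$ is adjacent to node $1$, so (1) gives
$$S_lf_1[2]=q^{-1}f_l[1]f_1[1]-f_1[1]f_l[1].$$
By the Leibniz rule for the $S_j$ and by (F1),
$$\{F_1,f_1[2]\}\in\sum U^+_{\beta,1}U^+_{\beta',1},$$
where the sum is over pairs of positive roots with $\beta+\beta'=\theta$. For such a pair $(\beta,\theta)=(\beta',\theta)=1$, so each of the two roots contains $\alpha_1$ exactly once.

A path to $\beta'=\omega_1-\beta$ therefore has the form $(1,k_2,\dots,k_m)$ with all $k_s\ne1$. The element $S_{k_m}\cdots S_{k_2}f_1[1]$ lies in $\mathcal A\cap U^+_{\beta,1}$. By (14) it sends $v$ to $q^2v_{\beta'}\ne0$, so it spans $U^+_{\beta,1}$. Thus $U^+_{\beta,1}\subset\mathcal A$, and likewise $U^+_{\beta',1}\subset\mathcal A$. ∎

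*Proof of part 1.* By Lemma 1, reordering the colours multiplies $W$ by ratios of binomials. So we may assume that the colours are nondecreasing and use (11).

All scalar factors in (8)–(11) have the stated form. By (7) and Lemma 5, each $X(J)$ is a polynomial in the zero modes and $f_{i_a}^+(t_a)$, where $a=\min J$. In (11), each $\Phi_a$ is applied to a polynomial in the zero modes and the half-currents $f_{i_b}^+(t_b)$ with $b\ne a$. By (6), this introduces only the half-current $f_{i_a}^+(t_a)$ and coefficients of the stated form. ∎

*Proof of part 2.* The coefficients in part 1 are homogeneous of degree zero. Expanding them therefore turns part 1 into an identity of formal series with coefficients in $U_f$, and we may apply this identity to $N$.

A scalar multiple $h$ of $h_j[1]$ satisfies $[h,f_j[k]]=f_j[k+1]$. Hence $f_j^+(t)=(t-\operatorname{ad}h)^{-1}f_j[1]$, which is a rational function with values in the finite-dimensional space $\operatorname{End}N$. So $W(t_I)|_N$ is rational.

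Put $Z=D\prod_a\pi_{i_a}(t_a)^n\,W(t_I)|_N$. For weight reasons, every monomial in part 1 may be taken to have $n$ letters. So there is a product $Q$ of binomials $t_a-q^kt_b$ such that $QZ$ is a Laurent polynomial. By Lemma 1 the exponents in $Z$ are bounded above, so each homogeneous component of $Z$ is a Laurent polynomial. Since $Q$ is homogeneous and nonzero, only finitely many of these components are nonzero. Hence $Z$ is a Laurent polynomial. ∎
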